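\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lec}{\lesssim}
\newcommand{\uloc}{{\mathrm{uloc}}}
\newcommand{\loc}{{\mathrm{loc}}}
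\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}
\title{A short proof of global existence for Navier-Stokes flows\\ with slowly decaying oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon and Tsai showed that the Navier-Stokes equations in $\R^3$ have global local energy solutions for a class of non-decaying initial data whose local oscillation tends to zero at infinity. We give a short, self-contained proof of their theorem. It rests on one weighted energy inequality, in which the weight is chosen at each time by a maximization problem. This bounds the approximate solutions on every finite time interval, and a single passage to the limit gives the solution. No partial regularity theory, spatial decay estimate or continuation argument for weak solutions is needed.
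\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\pa_t v-\De v+(v\cdot\na)v+\na p=0,\\
\div v=0,\\
v|_{t=0}=v_0,
\end{cases}
\end{equation}
for the velocity $v$ and the pressure $p$ of a viscous incompressible fluid filling $\R^3$.

When $v_0\in L^2(\R^3)$, Leray \cite{leray} obtained a global weak solution in three steps: regularize the equations, bound the energy for all times, and pass to the limit. Data of infinite energy, such as constants, call for a local version of the energy. For $1\le q<\infty$, let $L^q_\uloc$ be the space defined by the norm
\[
\norm{g}_{L^q_\uloc}=\sup_{x_0\in\R^3}\norm{g}_{L^q(B(x_0,1))},
\]
and let $E^q$ consist of those $g\in L^q_\uloc$ for which $\norm{g}_{L^q(B(x_0,1))}\to0$ as $|x_0|\to\infty$. Lemari\'e-Rieusset \cite{LR} constructed \emph{local energy solutions} for a short time when $v_0\in L^2_\uloc$, and for all time when $v_0\in E^2$; see also Kikuchi-Seregin \cite{KS}. The usual estimate in $L^2_\uloc$ is superlinear and holds only for a short time. These works therefore continue the solution step by step, using its regularity in the far field and the splitting method of Calder\'on \cite{Calderon}.

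Several global results allow data outside $E^2$. Maremonti-Shimizu \cite{MaSh} treated bounded data with gradient in $L^q$, $3<q<\infty$. Bradshaw-Tsai \cite{BT}, Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FDLR}, Bradshaw-Kukavica-Tsai \cite{BKT} and Lemari\'e-Rieusset \cite{LR25} worked in Morrey-type or weighted spaces, none of which contains a nonzero constant. For short time existence in a general family of Morrey-type spaces, see Balakrishna-Kukavica-O\.za\'nski \cite{BKO}.

Our subject is the following theorem of Kwon and Tsai \cite[Theorem 1.1]{KT}. Here $(g)_O$ is the mean of $g$ over $O$, and the subscript $\si$ indicates divergence-free fields.

\begin{theorem}\label{main}
Let $v_0\in E^2_\si+L^3_\uloc$ be divergence free, and suppose that
\begin{equation}\label{osc}
\lim_{|x_0|\to\infty}\int_{B(x_0,1)}|v_0-(v_0)_{B(x_0,1)}|\,dx=0.
\end{equation}
Then \eqref{NS} has a local energy solution $(v,p)$ in $\R^3\times(0,\infty)$ with initial data $v_0$, in the sense of Definition \ref{les}.
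\end{theorem}

The proof in \cite{KT}, which is the only one we know of, begins with a short time solution and subtracts a heat flow from it. The difference is shown to decay in space, by means of a second pressure decomposition, a separate estimate near $t=0$ and a strong local energy inequality. The Caffarelli-Kohn-Nirenberg criterion \cite{CKN} then improves its integrability. Finally the solution is restarted as the sum of a mild solution and a finite energy solution, glued to the old one, and the procedure is iterated. We use none of these steps, nor the existence theorems of \cite{LR,KS}. Our proof follows Leray's three steps, and its only tools beyond elementary analysis are the Calder\'on-Zygmund theorem, the Gagliardo-Nirenberg inequality and the Aubin-Lions lemma.

The idea is this. Write $v=U+w$, where $U$ is a fixed mollification of $v_0$. Then $w$ solves a perturbed system whose initial value and force both lie in $E^2$. Consider weights $\psi=\mu/(1+\mu)$ with $\mu\in L^1$ and $|\na\mu|\le\mu$. They satisfy $|\na\psi|\le\psi(1-\psi)$, so the cubic flux in the weighted energy identity obeys
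\[
|w|^3|\na\psi|\le \psi|w|^2\cdot(1-\psi)|w|.
\]
Hence the energy inequality is \emph{linear} in $\int\psi|w|^2$ whenever $(1-\psi)w$ is controlled in $L^2_\uloc$. We show that the pressure respects this structure. To obtain the control, we take at each time the weight which attains
\[
N_\la(w)=\sup_\mu\Big\{\int\frac{\mu}{1+\mu}|w|^2\,dx-\la\int\mu\,dx\Big\}.
\]
The first order condition at the maximum gives $\norm{(1-\psi)w}_{L^2_\uloc}\lec\sqrt\la$, however large $w$ is. Moreover, the time dependence of the maximizer does not contribute to the derivative of $N_\la(w)$. If $\la$ grows exponentially in time, then $N_\la(w)$ satisfies a linear differential inequality, and it dominates $\norm{w}_{L^2_\uloc}^2$ up to constants.

Several ingredients have earlier sources. Subtracting a non-decaying background whose gradient decays is the starting point of \cite{MaSh,KT}. The decomposition $w=\psi w+(1-\psi)w$, into a part of finite energy and a uniformly small part, is in the spirit of \cite{Calderon}, although here it is recomputed at each instant and the parts solve no equation of their own. Fixed weights with $|\na\mu|\lec\mu$ are a standard tool in uniformly local spaces, see e.g.~Zelik \cite{Zelik}, and the closing of the cubic term through the size of the gradient of a fixed weight is used in \cite{FDLR}. Our splitting of the pressure kernel is also standard \cite{LR,FDLR2}, and the way we differentiate a maximum is the envelope argument of Danskin \cite{Danskin}. We have not seen the functional $N_\la$, or the resulting global bound, in the literature.

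Section \ref{sec.pre} contains preliminaries on the pressure and the initial data. Section \ref{sec.approx} gives the definition of local energy solutions and the approximation scheme. The global bound is proved in Section \ref{sec.est}, and we pass to the limit in Section \ref{sec.global}.

\section{Notations and preliminaries}\label{sec.pre}

\subsection{Notation}

We write $X\lec Y$ if $X\le CY$, and use subscripts to show what $C$ depends on. The ball $B(0,R)$ is denoted by $B_R$, and integrals with no stated domain are over $\R^3$. Repeated indices are summed, $(a\otimes b)_{ij}=a_ib_j$ and $(\div F)_j=\pa_iF_{ij}$. We let $\PP$ be the Helmholtz projection on $L^2$, and $H^\infty=\bigcap_mH^m(\R^3)$.

Fix a radial $\Phi\in C_c^\infty(B_1)$ with $0\le\Phi\le1$ and $\Phi=1$ on $B_{1/2}$. Put $\eta=\Phi/\int\Phi$, and let $\cJ_n$ be the convolution with $n^3\eta(n\,\cdot)$, $n\ge1$. We also set
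\[
K(x)=\frac1{4\pi|x|},\qquad \kappa(x)=\frac1{(1+|x|)^4}.
\]

\subsection{Uniformly locally integrable spaces}

For $0<T<\infty$, the space $\cE_T$ consists of the divergence-free fields on $\R^3\times(0,T)$ with finite norm
\[
\norm{u}_{\cE_T}=\norm{u}_{L^\infty(0,T;L^2_\uloc)}+\sup_{x_0\in\R^3}\norm{\na u}_{L^2(B(x_0,1)\times(0,T))}.
\]
By Minkowski's inequality, $\norm{h*g}_{L^q_\uloc}\le\norm{h}_{L^1}\norm{g}_{L^q_\uloc}$. Summing over unit cubes gives
\begin{equation}\label{kappa}
\norm{\kappa*|g|}_{L^\infty}\lec\norm{g}_{L^1_\uloc},\qquad
\int_{|y|>\rho}\kappa|g|\,dy\lec\rho^{-1}\norm{g}_{L^1_\uloc}\quad(\rho\ge1).
\end{equation}
The next fact is known \cite[Appendix]{KS}. We include a proof.

\begin{lemma}\label{dense}
Every $g\in E^2_\si$ is a limit in $L^2_\uloc$ of fields in $H^\infty_\si$.
\end{lemma}

\begin{proof}
For $R\ge1$, let $\chi=\Phi(\cdot/R)$, $h=g\cdot\na\chi$, and $\epsilon_R=\norm{g1_{|x|\ge R/2}}_{L^2_\uloc}$, so that $\epsilon_R\to0$ as $R\to\infty$. We have $\PP(\chi g)=\chi g+\na K*h$ and $|\na K(z)|\le|z|^{-2}1_{|z|<R}+R^{-2}$. Therefore
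\[
\norm{\PP(\chi g)-g}_{L^2_\uloc}\lec\epsilon_R+R\norm{h}_{L^2_\uloc}+R^{-2}\norm{h}_{L^1}\lec\epsilon_R .
\]
The mollifications of $\PP(\chi g)$ lie in $H^\infty_\si$ and converge to it in $L^2$, hence in $L^2_\uloc$.
\end{proof}

\subsection{The pressure operator}

Let $K^0=\Phi K$ and $K^\infty=(1-\Phi)K$. The subscript $ij$ on a kernel denotes its pointwise derivative $\pa_i\pa_j$ away from the origin. For a tensor $F\in L^1_\uloc\cap L^{3/2}_\loc$, define $\Pi F=\Pi^0F+\Pi^\infty F$, where
\[
\Pi^0F=\pa_i\pa_j(K^0*F_{ij}),\qquad
\Pi^\infty F(x)=\int\big(K^\infty_{ij}(x-y)-K^\infty_{ij}(-y)\big)F_{ij}(y)\,dy.
\]
The distribution $\pa_i\pa_jK^0$ equals $-\frac13\de_{ij}\de_0+\pv K^0_{ij}$, where $\de_0$ is the Dirac mass. Thus
\begin{equation}\label{Pi}
\Pi F(x)=-\frac13\tr F(x)+\pv\int\big(K_{ij}(x-y)-K^\infty_{ij}(-y)\big)F_{ij}(y)\,dy.
\end{equation}

\begin{lemma}\label{pressure}
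For $1<r<\infty$, $R>0$ and $x_0\in\R^3$,
\begin{gather}
\norm{\Pi^0F}_{L^r(B(x_0,R))}\lec_r\norm{F}_{L^r(B(x_0,R+1))},\label{near}\\
|\na\Pi^\infty F|\lec\kappa*|F|,\qquad \norm{\Pi^\infty F}_{L^\infty(B_R)}\lec_R\int\kappa|F|\,dy.\label{far}
\end{gather}
Moreover $-\De\Pi F=\pa_i\pa_jF_{ij}$. If $F\in H^1$, then $\PP\div F=\div F+\na\Pi F$.
\end{lemma}

\begin{proof}
Since $K^0_{ij}$ is a Calder\'on-Zygmund kernel supported in $B_1$, the operator $\Pi^0$ is bounded on $L^r$ and \eqref{near} holds. Both bounds in \eqref{far} follow from $|\na K^\infty_{ij}|\lec\kappa$. The Poisson equation follows from $-\De K^0=\de_0+\De K^\infty$, where $\De K^\infty\in C_c^\infty$. Finally, $K^\infty_{ij}\in L^2$. So for $F\in L^2$, formula \eqref{Pi} shows that $\Pi F$ and $\pa_i\pa_j(-\De)^{-1}F_{ij}$ differ by a constant.
\end{proof}

\subsection{Initial data with decaying oscillation}

The hypotheses of Theorem \ref{main} enter only through the following lemma.

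\begin{lemma}\label{data}
Let $v_0$ be as in Theorem \ref{main}, and define
\[
U=\eta*v_0,\qquad w_0=v_0-U,\qquad f=\De U-(U\cdot\na)U-\na\Pi(U\otimes U).
\]
Then $U$ is divergence free and bounded together with all its derivatives, and $w_0,f\in E^2_\si$.
\end{lemma}

\begin{proof}
The claim on $U$ holds because $v_0\in L^1_\uloc$ and $\div v_0=0$. Let $\bar v(x)=(v_0)_{B(x,1)}$ and $\omega(x)=\int_{B(x,1)}|v_0-\bar v(x)|\,dy$. Since $\eta$ has integral one and its derivatives have integral zero,
\[
|U(x)-\bar v(x)|\lec\omega(x),\qquad|\na^mU(x)|\lec_m\omega(x)\quad(m\ge1).
\]
By \eqref{osc}, all derivatives of $U$ of positive order tend to zero at infinity, and
\begin{equation}\label{w0E1}
\norm{w_0}_{L^1(B(x,1))}\lec\omega(x)+\sup_{B(x,1)}|\na U|\to0\quad\text{as }|x|\to\infty.
\end{equation}
Write $v_0=a+b$ with $a\in E^2$ and $b\in L^3_\uloc$. Then $b-U=w_0-a$ belongs to both $L^3_\uloc$ and $E^1$. The inequality $\norm{g}_{L^2}\le\norm{g}_{L^1}^{1/4}\norm{g}_{L^3}^{3/4}$ on unit balls puts it in $E^2$. Hence $w_0\in E^2_\si$.

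Next let $G=U\otimes U$. The kernel $\na K^\infty_{ij}$ is integrable and odd, so
\[
\na\Pi G(x)=\int K^0(z)\,\na\pa_i\pa_jG_{ij}(x-z)\,dz+\int\na K^\infty_{ij}(z)\big(G_{ij}(x-z)-G_{ij}(x)\big)\,dz.
\]
Now $G$ is bounded, and its derivatives are bounded and tend to zero at infinity. By dominated convergence, $\na\Pi G$ is bounded and tends to zero at infinity, and so does $f$. Lemma \ref{pressure} gives $\div f=0$.
\end{proof}

\begin{remark}
The space $L^3_\uloc$ served only to pass from $w_0\in E^1$ to $w_0\in E^2$. If $v_0\in L^2_\uloc$ is divergence free and its oscillation decays in the $L^2$ sense, then \eqref{w0E1} holds in $L^2$, so that $v_0\in E^2_\si+L^\infty$. Conversely, $w_0\in E^2$ and the decay of $\na U$ imply this $L^2$ decay. The data in Theorem \ref{main} are thus exactly the divergence-free $v_0\in L^2_\uloc$ with $\int_{B(x_0,1)}|v_0-(v_0)_{B(x_0,1)}|^2dx\to0$ as $|x_0|\to\infty$.
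\end{remark}

\section{Local energy solutions and their approximation}\label{sec.approx}

We use the same notion of solution as \cite{KT}, which goes back to \cite{KS}.

\begin{defn}[local energy solution]\label{les}
Let $v_0\in L^2_{\uloc,\si}$ and $0<T<\infty$. We call $(v,p)$ a local energy solution of \eqref{NS} in $\R^3\times(0,T)$ if the following hold.
\begin{enumerate}[(i)]
\item $v\in\cE_T$ and $p\in L^{3/2}_\loc(\R^3\times[0,T))$.
\item The equations \eqref{NS} hold in the sense of distributions.
\item The map $t\mapsto\int v(x,t)\cdot\varphi(x)\,dx$ is continuous on $[0,T]$ whenever $\varphi\in L^2$ has compact support, and $v(t)\to v_0$ in $L^2_\loc$ as $t\to0^+$.
\item For all $t\in(0,T)$ and all non-negative $\xi\in C_c^\infty(\R^3\times(0,T))$,
\[
\int|v|^2\xi(x,t)\,dx+2\int_0^t\!\!\int|\na v|^2\xi\,dxds
\le\int_0^t\!\!\int|v|^2(\pa_s\xi+\De\xi)+(|v|^2+2p)\,v\cdot\na\xi\,dxds.
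\]
\item For every $x_0\in\R^3$ there is $c_{x_0}\in L^{3/2}(0,T)$ such that, in $L^{3/2}(B(x_0,\frac32)\times(0,T))$,
\begin{align*}
p(x,t)={}&c_{x_0}(t)-\frac13|v(x,t)|^2+\pv\int_{B(x_0,2)}K_{ij}(x-y)v_iv_j(y,t)\,dy\\
&+\int_{B(x_0,2)^c}\big(K_{ij}(x-y)-K_{ij}(x_0-y)\big)v_iv_j(y,t)\,dy.
\end{align*}
\end{enumerate}
A local energy solution in $\R^3\times(0,\infty)$ is a pair with these properties for every finite $T$.
\end{defn}

From now on $U$, $w_0$ and $f$ are as in Lemma \ref{data}. By Lemma \ref{dense}, we may choose $w_0^n,f^n\in H^\infty_\si$ with
\begin{equation}\label{approx.data}
w_0^n\to w_0,\qquad f^n\to f\qquad\text{in }L^2_\uloc.
\end{equation}
We apply Leray's regularization to the equation for $v-U$:
\begin{equation}\label{reg}
\begin{cases}
\pa_tw-\De w+(u\cdot\na)w+(\cJ_nw\cdot\na)U+\na\Pi F=f^n,\\
u=U+\cJ_nw,\qquad F=u\otimes w+\cJ_nw\otimes U,\\
\div w=0,\qquad w|_{t=0}=w_0^n.
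\end{cases}
\end{equation}
The two transport terms add up to $\div F$.

\begin{lemma}\label{reg.ex}
For each $n$, the system \eqref{reg} has a solution $w^n$ which lies in $C^1([0,\infty);H^m)$ for every $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{pressure}, it suffices to solve
\[
w(t)=e^{t\De}w_0^n+\int_0^te^{(t-s)\De}\big(f^n-\PP\div F(s)\big)\,ds.
\]
Fix $m\ge2$. Since $\cJ_n$ maps $L^2$ into $W^{m,\infty}$, the map $w\mapsto F$ is Lipschitz on bounded subsets of $H^m$, and $\norm{F}_{H^m}\lec_{n,m,U}(1+\norm{w}_{L^2})\norm{w}_{H^m}$. The operator $e^{t\De}\PP\div$ has norm $O(t^{-1/2})$ on $H^m$. The contraction principle gives a unique local solution, continuous in time with values in $H^m_\si$. By the bound on $F$ and Gr\"onwall's inequality, it persists as long as $\norm{w}_{L^2}$ stays bounded. Testing \eqref{reg} with $w$ gives
\[
\frac12\frac d{dt}\norm{w}_{L^2}^2\le\norm{\na U}_{L^\infty}\norm{w}_{L^2}^2+\norm{f^n}_{L^2}\norm{w}_{L^2},
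\]
so the solution is global. As $m$ is arbitrary, the equation yields the regularity in time.
\end{proof}

Set $v^n=U+w^n$, $u^n=U+\cJ_nw^n$ and $p^n=\Pi(u^n\otimes v^n)$. Since $u^n\otimes v^n=F+U\otimes U$, the definition of $f$ turns \eqref{reg} into
\begin{equation}\label{vn}
\pa_tv^n-\De v^n+\div(u^n\otimes v^n)+\na p^n=f^n-f,\qquad\div v^n=\div u^n=0.
\end{equation}

\section{Weighted energy estimates}\label{sec.est}

In this section we bound $w^n$ in $\cE_T$, for any $T$, uniformly in $n$.

Let $\cM$ be the set of non-negative functions $\mu\in L^1(\R^3)$ such that
\begin{equation}\label{M}
\mu(x)\le e^{|x-y|}\mu(y)\qquad\text{for all }x,y\in\R^3.
\end{equation}
It is a convex cone, containing $0$ and the functions $\mu_{x_0}(x)=e^{-|x-x_0|}$, whose integral is $8\pi$. By \eqref{M}, each $\mu\in\cM$ is Lipschitz, with $|\na\mu|\le\mu\le\norm{\mu}_{L^1}/8\pi$ a.e. To $\mu$ we associate the weight
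\[
\psi=\psi_\mu=\frac\mu{1+\mu}.
\]
It satisfies $0\le\psi\le\min(1,\mu)$ and
\begin{equation}\label{psi}
|\na\psi|\le\psi(1-\psi),\qquad\psi(x)\le e^{|x-y|}\psi(y),\qquad1-\psi(x)\le e^{|x-y|}(1-\psi(y)).
\end{equation}

\begin{lemma}[Weighted energy inequality]\label{energy}
Let $w=w^n$ and $\mu\in\cM$. Suppose that, at some time $t$ and for some $\de>0$,
\begin{equation}\label{hyp}
\norm{(1-\psi)w(t)}_{L^2_\uloc}\le\de.
\end{equation}
Then, at that time,
\[
\frac d{dt}\int\psi|w|^2+\int\psi|\na w|^2\le C_0(1+\de^4)\int\psi\,(|w|^2+\de^2)+\int\psi|f^n|^2,
\]
where $C_0$ depends only on $\norm{U}_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\norm{U}_{W^{1,\infty}}$. Let
\[
X=\int\psi\,(|w|^2+\de^2),\qquad D=\int\psi|\na w|^2,\qquad W=|w|+|\cJ_nw|.
\]
Then $|F|+|u||w|\lec W+W^2$. The kernel of $\cJ_n$ is supported in $B_1$, so \eqref{psi} and \eqref{hyp} give
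\begin{equation}\label{W}
\int\psi W^2\lec X,\qquad\de\int\psi W\lec X,\qquad\norm{(1-\psi)W}_{L^2_\uloc}\lec\de.
\end{equation}
Testing \eqref{reg} with $2\psi w$, we get $\frac d{dt}\int\psi|w|^2+2D=I_1+I_2+I_3$, where
\begin{align*}
I_1&=2\int\big(\psi f^n-\psi(\cJ_nw\cdot\na)U-(\na\psi\cdot\na)w\big)\cdot w,\\
I_2&=\int\big(|w|^2u+2(\Pi^0F)\,w\big)\cdot\na\psi,\\
I_3&=-2\int\na\Pi^\infty F\cdot\psi w.
\end{align*}
By $|\na\psi|\le\psi$ and \eqref{W}, we have $I_1\le\frac12D+CX+\int\psi|f^n|^2$.

To estimate $I_2$, cover $\R^3$ by the balls $B(z,1)$, $z\in\ZZ^3$, and put
\[
a_z=\norm{w}_{L^2(B(z,3))},\qquad d_z=\norm{\na w}_{L^2(B(z,3))}.
\]
We have $\norm{W}_{L^r(B(z,2))}\le2\norm{w}_{L^r(B(z,3))}$ for $r=2,4$, and the Gagliardo-Nirenberg inequality reads $\norm{w}_{L^4(B(z,3))}^2\lec a_z^2+a_z^{1/2}d_z^{3/2}$. Using \eqref{psi}, \eqref{hyp} and \eqref{near} with $r=2$,
\begin{align*}
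|I_2|&\le\int\psi\cdot(1-\psi)|w|\cdot\big(|u||w|+2|\Pi^0F|\big)\\
&\lec\sum_z\psi(z)\,\de\,\norm{W+W^2}_{L^2(B(z,2))}
\lec\sum_z\psi(z)\big(\de a_z+\de a_z^2+\de a_z^{1/2}d_z^{3/2}\big).
\end{align*}
Young's inequality bounds the last bracket by $\epsilon d_z^2+C_\epsilon(1+\de^4)(a_z^2+\de^2)$, for any $\epsilon>0$. By \eqref{psi}, $\sum_z\psi(z)d_z^2\lec D$ and $\sum_z\psi(z)(a_z^2+\de^2)\lec X$. Choosing $\epsilon$ small, we obtain
\[
|I_2|\le\tfrac12D+C(1+\de^4)X.
\]

For $I_3$, write $F=F'+F''$ with $F''=(1-\psi)^2F$. Then $|F'|\le2\psi|F|$, and \eqref{W} gives
\[
\de\norm{F'}_{L^1}\lec(1+\de)X,\qquad\norm{F''}_{L^1_\uloc}\lec(1+\de)\de.
\]
By \eqref{far} and \eqref{kappa},
\[
\Big|\int\na\Pi^\infty F''\cdot\psi w\Big|\lec(1+\de)\,\de\int\psi|w|\lec(1+\de)X.
\]
The field $\na\Pi^\infty F'$ is the gradient of $K^\infty_{ij}*F'_{ij}$, which is in $H^1$ because $K^\infty_{ij}\in H^1$ and $F'\in L^1$. It is therefore orthogonal to $w$, and we may replace $\psi w$ by $-(1-\psi)w$. By \eqref{far}, Fubini's theorem, \eqref{kappa} and \eqref{hyp},
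\begin{align*}
\Big|\int\na\Pi^\infty F'\cdot\psi w\Big|&=\Big|\int\na\Pi^\infty F'\cdot(1-\psi)w\Big|\\
&\lec\int|F'|\;\kappa*\big((1-\psi)|w|\big)\lec\de\norm{F'}_{L^1}\lec(1+\de)X.
\end{align*}
Thus $|I_3|\lec(1+\de)X$. Adding the three estimates proves the lemma.
\end{proof}

We now look for a weight which satisfies \eqref{hyp} with a prescribed $\de$. For $g\in L^2$ and $\la>0$, define
\begin{equation}\label{N}
N_\la(g)=\sup_{\mu\in\cM}\Big\{\int\psi_\mu|g|^2-\la\int\mu\Big\}.
\end{equation}
Clearly $0\le N_\la(g)\le\norm{g}_{L^2}^2$.

\begin{lemma}[Optimal weight]\label{optimal}
Let $g\in L^2$ and $\la>0$.
\begin{enumerate}[(a)]
\item $\norm{g}_{L^2_\uloc}^2\lec N_\la(g)+\la$.
\item If a sequence $g_n\in L^2$ converges in $L^2_\uloc$, then $\sup_nN_\la(g_n)<\infty$.
\item The supremum in \eqref{N} is attained. Each maximizer $\mu$ satisfies
\[
\la\int\mu\le\norm{g}_{L^2}^2,\qquad\norm{(1-\psi_\mu)g}_{L^2_\uloc}\le9\sqrt\la.
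\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\mu=\mu_{x_0}$ in \eqref{N}. Its weight is at least $\frac14$ on $B(x_0,1)$.

(b) For $\mu\in\cM$ and $h\in L^2_\uloc$, Fubini's theorem, \eqref{M} and $e<|B_1|$ give
\begin{equation}\label{avg}
\int\mu|h|^2=\frac1{|B_1|}\int\!\!\int_{B(x,1)}\mu(y)|h(y)|^2\,dy\,dx\le\norm{h}_{L^2_\uloc}^2\int\mu.
\end{equation}
Choose $m$ so that $2\norm{g_n-g_m}_{L^2_\uloc}^2\le\la$ for all $n\ge m$. For such $n$,
\[
\int\psi_\mu|g_n|^2\le2\int|g_m|^2+2\int\mu|g_n-g_m|^2\le2\norm{g_m}_{L^2}^2+\la\int\mu,
\]
that is, $N_\la(g_n)\le2\norm{g_m}_{L^2}^2$.

(c) Since $\mu=0$ is admissible, we may restrict \eqref{N} to those $\mu$ for which the bracket is non-negative. They satisfy $\la\int\mu\le\norm{g}_{L^2}^2$, so they are uniformly bounded and uniformly Lipschitz. Hence a maximizing sequence has a locally uniformly convergent subsequence. The limit $\mu$ lies in $\cM$ and is a maximizer, by dominated convergence in the first integral and Fatou's lemma in the second.

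If $\mu$ is a maximizer, then $\mu+s\mu_{x_0}\in\cM$ for all $s\ge0$ and $x_0\in\R^3$. Differentiating the bracket at $s=0^+$ gives
\[
\int\frac{\mu_{x_0}|g|^2}{(1+\mu)^2}\le\la\int\mu_{x_0}=8\pi\la.
\]
As $(1+\mu)^{-1}=1-\psi_\mu$, it follows that $\int_{B(x_0,1)}(1-\psi_\mu)^2|g|^2\le8\pi e\la\le81\la$.
\end{proof}

The two lemmas combine to give the global bound.

\begin{proposition}[Global bound]\label{bound}
For every $0<T<\infty$, we have $\sup_n\norm{w^n}_{\cE_T}<\infty$.
\end{proposition}

\begin{proof}
Fix $n$ and write $w=w^n$. Let
\[
A=81(1+9^4)C_0,\qquad\la(t)=e^{(2A+1)(t-T)},\qquad\la_0=\la(0),
\]
so that $\la_0\le\la(t)\le1$ on $[0,T]$. Put
\[
\cG(\mu,t)=\int\psi_\mu|w(t)|^2-\la(t)\int\mu,\qquad N(t)=\max_{\mu\in\cM}\cG(\mu,t)=N_{\la(t)}(w(t)).
\]
By Lemma \ref{optimal}(c), the maximum may be taken over those $\mu$ with $\la_0\int\mu\le\max_{[0,T]}\norm{w}_{L^2}^2$. For these $\mu$, the functions $\cG(\mu,\cdot)$ have a common Lipschitz constant, since $w\in C^1([0,T];L^2)$. Hence $N$ is Lipschitz on $[0,T]$.

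Let $t\in(0,T)$ be a point where $N$ is differentiable, and let $\mu$ be a maximizer at time $t$. The function $N-\cG(\mu,\cdot)$ is non-negative and vanishes at $t$, so $N'(t)=\pa_t\cG(\mu,t)$. By Lemma \ref{optimal}(c), we can apply Lemma \ref{energy} with $\de=9\sqrt{\la(t)}\le9$. Since $\psi\le\mu$, this gives
\[
N'(t)\le A\int\psi|w|^2+A\la\int\mu+\int\psi|f^n|^2-\la'\int\mu.
\]
Here $\int\psi|w|^2=N+\la\int\mu$ by the choice of $\mu$, and $\int\psi|f^n|^2\le N_{\la_0}(f^n)+\la\int\mu$ by \eqref{N}. Therefore
\[
N'\le AN+N_{\la_0}(f^n)+\big((2A+1)\la-\la'\big)\int\mu=AN+N_{\la_0}(f^n)
\]
for a.e.~$t$. Integrating, we find
\[
N(t)\le e^{AT}\big(N_{\la_0}(w_0^n)+T\,N_{\la_0}(f^n)\big),\qquad0\le t\le T.
\]
The number $\la_0$ does not depend on $n$, so the right side is bounded in $n$ by \eqref{approx.data} and Lemma \ref{optimal}(b). By Lemma \ref{optimal}(a), there is $L>0$ such that
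\[
\norm{w^n(t)}_{L^2_\uloc}+\norm{f^n}_{L^2_\uloc}\le L\qquad\text{for all }n\text{ and }0\le t\le T.
\]

For the gradient, apply Lemma \ref{energy} once more, now with the fixed function $\mu=\mu_{x_0}$ and $\de=L$. Integrating in time and using \eqref{avg}, we get
\[
\frac14\int_0^T\!\!\int_{B(x_0,1)}|\na w^n|^2\,dxdt\le8\pi L^2\big(1+T+2C_0(1+L^4)T\big)
\]
for all $x_0$ and $n$.
\end{proof}

\section{Global existence}\label{sec.global}

What remains is the usual compactness argument.

\begin{proof}[Proof of Theorem \ref{main}]
Throughout, $Q=B_R\times(0,T)$ with arbitrary $R,T>0$.

\medskip
\noindent\texttt{Step 1.} Convergence of the approximations.
\medskip

By Proposition \ref{bound}, the fields $v^n$ and $u^n$ are bounded in $\cE_T$, and hence, by interpolation, in $L^{10/3}(Q)$. For a tensor $G$ and any $\rho\ge R+1$, Lemma \ref{pressure} and \eqref{kappa} give
\begin{equation}\label{p.est}
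\norm{\Pi G}_{L^{3/2}(Q)}\lec_{R,T}\norm{G}_{L^{3/2}(B_\rho\times(0,T))}+\rho^{-1}\norm{G}_{L^\infty(0,T;L^1_\uloc)}.
\end{equation}
Thus $p^n$ is bounded in $L^{3/2}(Q)$, and \eqref{vn} shows that $\pa_tv^n$ is bounded in the space $L^{3/2}(0,T;W^{-1,3/2}(B_R))$. By the Aubin-Lions lemma \cite{Simon}, this bound and the bound in $L^2(0,T;H^1(B_R))$ make $v^n$ relatively compact in $L^2(Q)$. The bound on $\pa_tv^n$ also makes $t\mapsto\int v^n\cdot\varphi\,dx$ equicontinuous for $\varphi\in C_c^\infty(B_R)$, and then for $\varphi\in L^2(B_R)$ by the bound in $L^\infty(0,T;L^2(B_R))$. Using the Arzel\`a-Ascoli theorem and a diagonal argument, we find one subsequence and a field $v$ such that, for all $R$ and $T$,
\begin{equation}\label{conv}
\begin{aligned}
&v^n\to v\quad\text{and}\quad\na v^n\rightharpoonup\na v&&\text{in }L^2(Q),\\
&\textstyle\int v^n\cdot\varphi\,dx\to\int v\cdot\varphi\,dx&&\text{uniformly on }[0,T],\text{ for each }\varphi\in L^2(B_R).
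\end{aligned}
\end{equation}
By lower semicontinuity, $v\in\cE_T$. Moreover,
\[
\norm{u^n-v^n}_{L^2(Q)}=\norm{\cJ_nw^n-w^n}_{L^2(Q)}\le n^{-1}\norm{\na w^n}_{L^2(B_{R+1}\times(0,T))}\to0.
\]
Interpolating with the $L^{10/3}$ bound, we see that both $v^n$ and $u^n$ converge to $v$ in $L^3(Q)$. Define
\[
p=\Pi(v\otimes v).
\]
Apply \eqref{p.est} to $G=u^n\otimes v^n-v\otimes v$, and let first $n\to\infty$ and then $\rho\to\infty$. This shows that $p^n\to p$ in $L^{3/2}(Q)$.

\medskip
\noindent\texttt{Step 2.} The limit is a local energy solution.
\medskip

Condition (i) of Definition \ref{les} has been shown. Condition (ii) follows by letting $n\to\infty$ in \eqref{vn}, since $f^n\to f$ in $L^2_\uloc$. The weak continuity in (iii) follows from \eqref{conv}, and $v(0)=v_0$ because $v^n(0)=U+w_0^n\to v_0$ in $L^2_\uloc$.

Let $\xi\in C_c^\infty(\R^3\times[0,\infty))$ be non-negative and let $t>0$. Testing \eqref{vn} with $2v^n\xi$ gives
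\begin{multline*}
\int|v^n|^2\xi(x,t)\,dx+2\int_0^t\!\!\int|\na v^n|^2\xi\,dxds=\int|v^n|^2\xi(x,0)\,dx\\
+\int_0^t\!\!\int|v^n|^2(\pa_s\xi+\De\xi)+(|v^n|^2u^n+2p^nv^n)\cdot\na\xi+2(f^n-f)\cdot v^n\xi\,dxds.
\end{multline*}
By Step 1 the right side converges, and the left side is lower semicontinuous under \eqref{conv}. Hence, for every $t>0$,
\begin{multline*}
\int|v|^2\xi(x,t)\,dx+2\int_0^t\!\!\int|\na v|^2\xi\,dxds\le\int|v_0|^2\xi(x,0)\,dx\\
+\int_0^t\!\!\int|v|^2(\pa_s\xi+\De\xi)+(|v|^2+2p)\,v\cdot\na\xi\,dxds.
\end{multline*}
This contains (iv). Taking $\xi$ independent of time near $t=0$, we also get
\[
\limsup_{t\to0^+}\int|v(t)|^2\varphi\,dx\le\int|v_0|^2\varphi\,dx\qquad\text{for all non-negative }\varphi\in C_c^\infty(\R^3).
\]
Together with the weak continuity, this gives $v(t)\to v_0$ in $L^2_\loc$, which completes (iii).

Finally, formula \eqref{Pi} shows that the identity in (v) holds with
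\[
c_{x_0}(t)=\int\big(K_{ij}(x_0-y)1_{|y-x_0|\ge2}-K^\infty_{ij}(-y)\big)v_iv_j(y,t)\,dy.
\]
The kernel here is bounded by $C(x_0)\kappa(y)$, so $c_{x_0}\in L^\infty(0,T)$ by \eqref{kappa}. The pair $(v,p)$ does not depend on $T$, and is therefore a local energy solution in $\R^3\times(0,\infty)$.
\end{proof}

\end{document}
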